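\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ew}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ch}{\mathrm{ch}\,}

\title{Electroweak symmetries, fermion representations, and boson masses on spin spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard-model fields have been found in extended spin spaces one dimension at a time. We classify the chiral fermion content for every dimension, projector, and compact gauge algebra, demanding only that the mass term produce a single $Z$ boson and leave no charged fermion massless. The difference of the left- and right-handed representations is then a spinor character, fixed by the $Z$, times an arbitrary virtual representation. An electroweak algebra of rank $r$ requires dimension $d\geq 2r+2$. At equality the gauge algebra and fermions are unique, and $r=2$ gives the known 5+1 dimensional lepton model. Triangle anomalies cancel identically except for seven electroweak algebras, for which we solve them. A gauge-invariant trace Lagrangian gives $\sin^2\theta_W=1/r^2$ in the minimal models. For anticommuting mass terms it makes the earlier prediction $M_H=\sqrt2M_W$ a sharp lower bound. With the standard-model fermions the bound rises to $4M_W/\sqrt7\approx121.5$ GeV at tree level, and Clifford mass terms attain it.
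\end{abstract}

\centerline{PACS: 12.10.-g, 11.15.Ex, 11.30.Rd, 12.60.-i}

\section{Introduction}

The standard model (SM) takes its gauge group, its chiral representations, and its scalar potential from experiment. These inputs fit together closely: the anomalies cancel between quarks and leptons, and one symmetry-breaking step gives mass to every charged fermion. One would like to know how much of this structure follows from general requirements.

Grand unification relates the representations and couplings by enlarging the gauge group \cite{GG}. Besprosvany proposed enlarging the spin space instead, so that fermions, bosons, and symmetry generators occupy a single Clifford algebra \cite{B00}. At 5+1 dimensions, with a projector selected for its resemblance to the SM, he obtained $SU(2)_L\times U(1)$, two lepton flavors, $\sin^2\theta_W=1/4$, and $M_H=\sqrt2M_W\approx114$ GeV \cite{B}. The 7+1 and 9+1 cases were treated similarly \cite{B9,BR}. Related Clifford-algebra constructions \cite{Cliff,Todorov} also work at a fixed dimension with a fixed group. The 5+1 model itself has a triangle anomaly, and its Higgs mass lies 9\% below the measured one \cite{PDG}.

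Anomaly cancellation is usually studied with the non-abelian representations given, solving for the abelian charges \cite{BIM,anom}. Gato-Rivera and Schellekens added the demand that charged fermions become massive, for $U(M)\times U(N)$ and tensors of rank at most two \cite{GS}. When the vacua form a sphere, this demand is connected to Clifford modules by the Thom isomorphism \cite{ABS}, and it is known to restrict the anomalies \cite{Euler}.

In this paper we leave the dimension, the projector, the gauge algebra, and the representations free. We first state two conditions on the mass term (Section 2). They force the fermions to contain a spinor factor, with no assumption on the scalar fields (Section 3). They also give a sharp bound on the dimension and a unique series of minimal models, which begins with that of Ref. \cite{B} (Section 4). We then solve the anomaly equations for all the models (Section 5). These three sections contain our main results. Finally, we derive the boson masses from a gauge-invariant Lagrangian (Section 6).

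\section{Extended spin space and mass terms}

In even dimension $d$, time included, the Clifford algebra consists of $2^{d/2}\times2^{d/2}$ matrices. It is the product of the Dirac algebra and the $N\times N$ matrices, with $N=2^{d/2-2}$. A Lorentz-scalar projector $L$ selects one subspace of $\mathbb{C}^N$ for each chirality. We call these $V_L$ and $V_R$, with dimensions $p,q\leq N$, and write $V=V_L\oplus V_R$.

The spin generators are $L\sigma_{\mu\nu}$, and the fermions are the matrices $L\Psi(1-L)$. Their second index is a flavor label with $f=4N-2(p+q)$ values. Fermions exist only if $f>0$, that is,
\begin{equation}\label{room}
p+q\leq 2^{d/2-1}-1 .
\end{equation}
The resulting field theory is an ordinary gauge theory with $f$ copies of left-handed fermions in $V_L$ and right-handed ones in $V_R$ \cite{B,BR}.

The gauge algebra $\g$ is that of any closed connected subgroup of $U(V_L)\times U(V_R)$, so it acts faithfully on $V$. We use hermitian generators. A mass term is a linear map $M:V_R\to V_L$, and the unbroken algebra $\h$ consists of the $X\in\g$ with $XM=MX$. We demand two properties of the observed electroweak breaking:
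\begin{itemize}
\item[(A)] There is a single $Z$ boson: ${\rm rank}\,\h={\rm rank}\,\g-1$.
\item[(B)] Massless fermions are neutral: $\h$ annihilates $\ker M$ and $\ker M^\dagger$.
\end{itemize}
Let $\ft$ be a Cartan subalgebra of $\g$ containing a Cartan subalgebra $\ft_\h$ of $\h$. With $\ch V_L(X)={\rm tr}_{V_L}e^X$ for $X\in\ft$, the chiral content is measured by
\begin{equation}\label{chi}
\chi=\ch V_L-\ch V_R-(p-q).
\end{equation}
It vanishes exactly when $V_L$ and $V_R$ agree up to gauge singlets. By a {\it model} we mean a choice of $\g,V_L,V_R,M$ that satisfies (A), (B), and $\chi\neq0$.

Take any finite cover of the gauge group that is the product of a simply connected group and a torus. Let $\Lambda\subset\ft^*$ be its weight lattice and $\W$ its Weyl group. The unbroken group is closed, so by (A) the subspace $\ft_\h$ is the kernel of a primitive vector $\beta\in\Lambda$, unique up to sign. This vector is dual to the $Z$ generator.

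We define the {\it electroweak algebra} $\ew$ as the sum of the simple factors of $\g$ on which $\beta$ is nonzero, plus one $u(1)$ if $\beta$ has a central component $\beta_0\neq0$. For the reflection $s_\alpha$ in a root $\alpha$, the difference $\beta-s_\alpha\beta$ is a multiple of $\alpha$. Also, $\W$ acts irreducibly on the Cartan subalgebra of each simple factor. Hence the orbit $\W\beta$ spans a space of dimension
\begin{equation}
r={\rm rank}\,\ew .
\end{equation}
In the SM, $\ew=su(2)\oplus u(1)$ and $r=2$.

\section{Fermion representations}

The map $M$ is an isomorphism of $\h$-representations from $(\ker M)^\perp$ to $(\ker M^\dagger)^\perp$. By (B), the two kernels contribute only the constant $p-q$ to $\ch V_L-\ch V_R$ on $\ft_\h$. Thus $\chi$ vanishes on $\ker\beta$. As it is Weyl invariant,
\begin{equation}\label{vanish}
\chi=0\quad\mbox{on }\ker(w\beta),\quad\mbox{for all } w\in\W .
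\end{equation}

The function $\chi$ is an integer combination of exponentials $e^\lambda$ with $\lambda\in\Lambda$. These form a ring of Laurent polynomials, which has unique factorization. A primitive vector $b$ can be completed to a basis of $\Lambda$. Therefore $1-e^b$ is prime, and it divides exactly those elements that vanish on $\ker b$. Non-parallel vectors give distinct primes. By Eq. \ref{vanish}, $\chi$ contains one factor $2\sinh(b/2)=-e^{-b/2}(1-e^b)$ for each line through the origin that meets $\W\beta$.

If $\beta$ is parallel to a root $\alpha$, each factor occurs twice. Indeed, $\chi/\sinh(\beta/2)$ is then odd under $s_\alpha$, so it vanishes again on the fixed hyperplane $\ker\beta$. The same holds for each $w\beta$.

Accordingly, when $\beta$ is parallel to a root, we let $\beta_1,\dots,\beta_m$ be the whole orbit $\W\beta$, which meets each of its lines twice. Otherwise we take one orbit element from each line. We set
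\begin{equation}\label{D}
D=\prod_{j=1}^m 2\sinh\frac{\beta_j}{2},\qquad \delta=\frac12\sum_{j=1}^m\beta_j .
\end{equation}
We have shown that $U=\chi/D$ is an integer combination of $e^\lambda$ with $\lambda\in\delta+\Lambda$.

Next we check that $D$ is Weyl invariant and that $\delta$ is an integral weight. In the root case the product runs over an orbit and $\delta=0$. In the other case no reflection $s_\alpha$ reverses a $\beta_j$, since $\beta_j$ would then be parallel to $\alpha$. There are two possibilities:
\begin{itemize}
\item $s_\alpha$ fixes $\beta_j$, and $\langle\beta_j,\alpha^\vee\rangle=0$.
\item $s_\alpha\beta_i=\epsilon\beta_j$ and $s_\alpha\beta_j=\epsilon\beta_i$ for a pair $i\neq j$ and a sign $\epsilon$. Then $\langle\beta_j,\alpha^\vee\rangle=-\epsilon\langle\beta_i,\alpha^\vee\rangle$.
\end{itemize}
Each pair contributes $\epsilon^2=1$ to the sign of $D$ and an integer to $\langle\delta,\alpha^\vee\rangle$. So $U$ is an invariant integer combination of exponentials of integral weights. It is therefore a virtual character, $U=\ch U_+-\ch U_-$, with $U_\pm$ representations of $\g$.

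Conversely, fix a closed connected subgroup whose Cartan subalgebra is $\ker\beta$, and any virtual character $U\neq0$ with weights in $\delta+\Lambda$. The product $DU$ is invariant and has weights in $\Lambda$, so it equals $\ch V_L-\ch V_R$ for two representations. Adding the same representation to both, we can make them faithful. Since $D$ vanishes on $\ker\beta$, they are equivalent under the subgroup, and we let $M$ be an equivalence. The algebra preserving $M$ cannot have full rank, for then $\chi$ would vanish. Conditions (A) and (B) hold, and the model fits in any spin space with $N>p$. We obtain the following classification.

{\it In every model,
\begin{equation}\label{factor}
\ch V_L-\ch V_R=p-q+D\,U ,
\end{equation}
with $D$ given by Eq. \ref{D} and $U$ a nonzero virtual character of $\g$ with weights in $\delta+\Lambda$. Every such $U$ occurs.}

The factor $D$ equals $\ch\Delta_+-\ch\Delta_-$, where $\Delta_\pm$ are the two chiral spinors of a $2m$-dimensional space whose $j$th plane is rotated by the angle $\beta_j$. An additional spinor structure is thus a consequence of (A) and (B). If the scalars form a representation with weights $\pm\beta_j$ on whose unit sphere the group is transitive, Eq. \ref{factor} is the Thom isomorphism \cite{ABS}. The derivation above needs no such representation, so it also covers several or higher Higgs multiplets and dynamical breaking.

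For $\ew=su(2)\oplus u(1)$ we write $Q=I_3+y$, with $y=Y/2$. We choose the cover so that $\beta$ is the weight $(I_3,y)=(\frac12,-\frac12)$. Labelling isospin multiplets by their dimension and $y$,
\begin{equation}\label{Dew}
D={\bf 2}_0-{\bf 1}_{1/2}-{\bf 1}_{-1/2}.
\end{equation}
The leptons of Ref. \cite{B} have $U={\bf 1}_{-1/2}$. An SM generation adds to $U$ a color triplet ${\bf 1}_{1/6}$.

Maximal parity violation already selects the isospin group. Suppose that the semisimple part $\mathfrak k$ of $\ew$ is nonzero and acts trivially on $V_R$. An element of $\ft_\h\cap\mathfrak k$ annihilates $V_R$, hence the image of $M$, and by (B) the rest of $V_L$. It is therefore zero. As $\ft_\h$ has codimension one in $\ft$, it follows that $\mathfrak k=su(2)$, whatever the dimension.

\section{Minimal dimension and the $U(r)$ series}

Let $S\subset\Lambda$ be the set of exponents that occur in $\chi$. Eq. \ref{vanish} says that the coefficients of $\chi$ add to zero along every line parallel to a $\beta_j$. Any such line that meets $S$ therefore meets it at least twice. Sets of this kind, and their relation to products of binomials, are familiar in discrete tomography \cite{HT}.

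Number the $\beta_j$ so that $\beta_1,\dots,\beta_r$ are independent. We claim that a nonempty finite set with this property in $r$ independent directions has at least $2^r$ points, and that at equality it is a box,
\begin{equation}\label{box}
S=\Big\{\lambda+\sum_{j\in J}\gamma_j\ :\ J\subset\{1,\dots,r\}\Big\},
\end{equation}
with $\gamma_j$ a nonzero multiple of $\beta_j$.

The claim is trivial for $r=0$. For the induction step, divide the set into layers parallel to the span of $\beta_1,\dots,\beta_{r-1}$. Each nonempty layer has the property in $r-1$ directions, so it has at least $2^{r-1}$ points. A line parallel to $\beta_r$ meets each layer at most once, so there are at least two layers. At equality there are exactly two, and each is a box. The lines parallel to $\beta_r$ then match their points by a single translation, which proves the claim.

Every nonzero point of $S$ is a weight of $V$, so $|S|\leq p+q+1$. Together with Eq. \ref{room}, this gives
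\begin{equation}\label{bound}
2^r-1\leq p+q\leq2^{d/2-1}-1,\qquad d\geq2r+2 .
\end{equation}

Suppose now that $d=2r+2$ and $r\geq2$, so that all these inequalities are equalities. Then $S$ is a box containing $0$, and its other points are precisely the weights of $V$, each with multiplicity one. Changing the signs of some $\gamma_j$, we may take $\lambda=0$. The two coefficients on each edge add to zero, and so
\begin{equation}\label{extremal}
\chi=\pm\prod_{j=1}^r\left(1-e^{\gamma_j}\right).
\end{equation}

This determines the gauge algebra. The $\gamma_j$ are a basis of $\ft^*$, because $\g$ acts faithfully. They are the weights of $V$ that are not sums of two weights of $V$, so $\W$ permutes them. It does so transitively, since they are parallel to members of one orbit.

A reflection $s_\alpha$ that permutes a basis is a transposition. Hence, for a suitable pair, $\gamma_i-\gamma_j=k\alpha$ with $k=\langle\gamma_i,\alpha^\vee\rangle\geq1$. The vector $\gamma_i-\alpha$ is then a weight of $V$, with coordinates $1-1/k$ and $1/k$. It lies in the box only if $k=1$. A transitive group generated by transpositions is the full symmetric group, so the roots are exactly all the differences $\gamma_i-\gamma_j$. Thus $\g=u(r)$, with $\gamma_j$ the weights of $\mathbb{C}^r$. Up to an exchange of chiralities, Eq. \ref{extremal} gives
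\begin{equation}\label{series}
V_L=\bigoplus_{k\ {\rm odd}}{\textstyle\bigwedge^k}\mathbb{C}^r,\qquad
V_R=\bigoplus_{k\geq2,\ {\rm even}}{\textstyle\bigwedge^k}\mathbb{C}^r .
\end{equation}

These spaces have $p=N$ and $q=N-1$, so they fit in the spin space, with $f=2$. A mass term is supplied by
\begin{equation}\label{creation}
E(\phi)\psi=\phi\wedge\psi,\qquad \phi\in\mathbb{C}^r,\quad\psi\in V ,
\end{equation}
taking for $M$ the block $V_R\to V_L$ of $E(e_1)+E(e_1)^\dagger$. The unbroken algebra is the stabilizer $u(r-1)$ of $e_1$. The only massless state is $e_1$ itself, which is neutral. We conclude:

{\it A model of electroweak rank $r$ needs $d\geq2r+2$. For every $r\geq2$ this dimension is attained, and only by $\g=u(r)$ with the fermions of Eq. \ref{series}, up to an exchange of chiralities.}

For $r=2$ one finds a doublet with $Y=-1$, a singlet of opposite chirality with $Y=-2$, a massless neutrino, and two flavors, at 5+1 $d$. The projector, the group, and the hypercharges of Ref. \cite{B} thus follow from (A), (B), and $r=2$.

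\section{Anomaly cancellation}

The number of flavors is even, so there is no Witten anomaly \cite{Witten}. Define $\mathcal{A}_k(X)={\rm tr}_{V_L}X^k-{\rm tr}_{V_R}X^k$. The mixed gravitational anomaly and the gauge anomalies cancel when $\mathcal{A}_1=\mathcal{A}_3=0$ on $\g$. It is enough to check this on $\ft$, as every generator is conjugate to an element of $\ft$.

We expand the three functions in Eq. \ref{factor}:
\begin{equation}
\chi=\sum_{k\geq1}\frac{\mathcal{A}_k}{k!},\qquad
D=\beta_1\cdots\beta_m\Big(1+\frac1{24}\sum_j\beta_j^2+\dots\Big),\qquad
U=\sum_{k\geq0}\frac{u_k}{k!},
\end{equation}
where $u_k(X)={\rm tr}_{U_+}X^k-{\rm tr}_{U_-}X^k$. Comparing terms of equal degree,
\begin{equation}\label{anomalies}
\begin{array}{lll}
m=1:\quad & \mathcal{A}_1=\beta_1u_0,\quad & \mathcal{A}_3=3\beta_1u_2+\frac14\beta_1^3u_0,\\[2pt]
m=2: & \mathcal{A}_1=0, & \mathcal{A}_3=6\beta_1\beta_2u_1,\\[2pt]
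m=3: & \mathcal{A}_1=0, & \mathcal{A}_3=6\beta_1\beta_2\beta_3u_0,\\[2pt]
m\geq4: & \mathcal{A}_1=0, & \mathcal{A}_3=0.
\end{array}
\end{equation}

It remains to list the cases with $m\leq3$. As $m\geq r$, they have $r\leq3$. The size of $\W\beta$ is the product of its sizes in the simple factors, and for a nonzero weight these are:
\begin{itemize}
\item $su(2)$: 2.
\item $su(3)$: 3 along a weight of ${\bf 3}$ or $\bar{\bf 3}$, and 6 otherwise. The orbit contains the opposite weight only along a root.
\item $so(5)$: 4 along a root, and 8 otherwise.
\item $G_2$: 6 along a root, and 12 otherwise.
\item $su(4)=so(6)$: 4 along a weight of ${\bf 4}$ or $\bar{\bf 4}$, when the opposite weight is absent; 6 along a weight of ${\bf 6}$; and at least 12 otherwise.
\item $so(7)$ and $sp(3)$: 6, which occurs only along a root, or at least 8.
\end{itemize}

If $\beta$ is parallel to a root, then $m=|\W\beta|$, and only $\ew=su(2)$ qualifies. If $-\beta\notin\W\beta$, again $m=|\W\beta|$, which leaves $u(1)$, $su(2)\oplus u(1)$, $su(3)$, and $su(3)\oplus u(1)$. In the remaining case $\beta_0=0$ and $|\W\beta|=2m\leq6$, which leaves $su(2)\oplus su(2)$ and $so(6)$. Hence:

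{\it A model is anomaly free if and only if $U$ satisfies the condition on Table \ref{tab:anom}. In particular, every model with $r\geq4$ is anomaly free.}

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|}\hline
$m$ & Electroweak algebra & Condition\\ \hline
1 & $u(1)$ & $u_0=u_2=0$\\ \hline
2 & $su(2)$, \ $su(2)\oplus u(1)$, \ $su(2)\oplus su(2)$ & $u_1=0$\\ \hline
3 & $su(3)$, \ $su(3)\oplus u(1)$, \ $so(6)$, with $\beta$ along & $u_0=0$\\
 & a defining weight of the simple factor & \\ \hline
$\geq4$ & all other cases & none\\ \hline
\end{tabular}
\caption{\label{tab:anom}Solution of the anomaly equations. The unbroken factors of $\g$ are arbitrary.}
\end{table}

For non-abelian $\ew$ the condition is linear in the charges and the multiplicities of $U$. At $m=2$ it says that each central generator is traceless on $U$. At $m=3$ it says that $\dim U_+=\dim U_-$. For the SM it reads $3\cdot\frac16-\frac12=0$, the relation of Ref. \cite{BIM}, which is here extended to arbitrary isospins and unbroken groups.

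Eqs. \ref{factor} and \ref{anomalies} used only Weyl invariance and the vanishing of $\chi$ on $\ker\beta$. They therefore hold outside the spin space as well, with Majorana masses allowed. One takes $\chi=\ch R-\ch R^*$, where $R$ is the representation of all the left-handed Weyl fermions, assumed self-conjugate under $\h$.

The minimal models have $m=r$ and $U=\pm e^\delta$, with $\delta=\frac12\sum\gamma_j\neq0$. They are anomalous for $r=2,3$. By the uniqueness shown in Section 4, these ranks need $d\geq2r+4$ to be anomaly free, and that dimension suffices in both cases.

For $r=2$, take $U={\bf 2}_{-1/6}+{\bf 1}_{1/3}$, which has $u_1=0$. Eq. \ref{Dew} gives
\begin{equation}
V_L={\bf 3}_{-1/6},\qquad V_R={\bf 2}_{-2/3}\oplus{\bf 1}_{5/6}.
\end{equation}
Both sides have charges $\frac56,-\frac16,-\frac76$, and they fit at 7+1 $d$. For $r=3$, restrict the anomaly-free $u(4)$ model at 9+1 $d$ to $u(3)\oplus u(1)$, with $e_1$ in the triplet. Thus:

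{\it The least dimension of an anomaly-free model is $2r+4$ for $r=2,3$, and $2r+2$ for $r\geq4$.}

\section{Boson masses after symmetry breaking}

To compute masses we must specify the scalars and their Lagrangian. Let $\g=su(r)\oplus\g'$ with $r\geq2$, and let the scalars be one multiplet $\phi\in\mathbb{C}^r$, on which $\g'$ acts non-trivially by phases. The representation $V$ is arbitrary.

The scalar polarization is a nonzero complex-linear map $\phi\mapsto E(\phi)$ into the operators that exchange $V_L$ and $V_R$, with $[X,E(\phi)]=E(X\phi)$. It has two hermitian components, $A_5=E+E^\dagger$ and $A_6=i(E-E^\dagger)$. At 5+1 $d$ their neutral parts are the two mass terms $M_3\gamma_0$ and $M_4\gamma_0$ of Ref. \cite{B}, up to normalization.

We treat vectors and scalars alike by using the Yang--Mills trace for the six components $A_\mu,A_5,A_6$, as in Ref. \cite{Manton}. Subtracting a constant from $F_{56}=i[A_5,A_6]=2[E,E^\dagger]$, we have
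\begin{equation}\label{Lag}
\mathcal{L}=\kappa\,{\rm tr}_V\Big[-\frac14F_{\mu\nu}F^{\mu\nu}+2(\nabla_\mu E)^\dagger\nabla^\mu E-2\big([E,E^\dagger]-c\big)^2\Big].
\end{equation}
Here $\nabla_\mu E=\partial_\mu E+i[A_\mu,E]$, and $c$ is a central generator under which $\phi$ has charge $c_\phi>0$. The constants $\kappa$ and $c$ cancel in the mass ratios. We write $\|B\|^2={\rm tr}_VB^\dagger B$.

The gauge group is transitive on the spheres in $\mathbb{C}^r$, so $\|E\|^2\propto|\phi|^2$ and $\|[E,E^\dagger]\|^2\propto|\phi|^4$. Also,
\begin{equation}
\tr\big([E,E^\dagger]c\big)=\tr\big(E^\dagger[c,E]\big)=c_\phi\|E\|^2>0 .
\end{equation}
The potential therefore has its minimum at some $\phi=ve_1$ with $v>0$. From now on $E$ denotes $E(ve_1)$.

A vector field along $X$ has the kinetic coefficient $\kappa\|X\|^2$ and the mass term $2\kappa\|E\|^2|Xe_1|^2$. Let $I_1,I_2,I_3$ generate the $su(2)$ acting on $e_1,e_2$. The direction $X=I_1$ has $|Xe_1|^2=1/4$ and gives the $W$ mass. The Cartan direction orthogonal to $\ft_\h$ gives the $Z$ mass:
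\begin{equation}\label{vectors}
M_W^2=\frac{\|E\|^2}{\tr I_3^2},\qquad M_Z^2=4\|E\|^2|\beta|^2 .
\end{equation}
Here $\beta$ is the weight of $e_1$, and its norm is dual to the trace norm.

The $su(r)$ part of $\beta$ has squared norm $(r-1)/(2r\,\tr I_3^2)$. Defining $\sin^2\theta_W=|\beta_0|^2/|\beta|^2$, we find
\begin{equation}
M_Z^2\cos^2\theta_W=\frac{2(r-1)}{r}M_W^2 .
\end{equation}
For $r=2$ this is the SM relation. With a single abelian factor, one then has the familiar $\sin^2\theta_W=\tr I_3^2/\tr Q^2$ \cite{GG}.

The Higgs boson is the radial fluctuation $E\to(1+\eta)E$. Its kinetic term is $2\kappa\|E\|^2(\partial\eta)^2$. The potential $2\kappa\|(1+\eta)^2[E,E^\dagger]-c\|^2$ has second derivative $16\kappa\|[E,E^\dagger]\|^2$ at its minimum. Hence
\begin{equation}
M_H^2=\frac{4\|[E,E^\dagger]\|^2}{\|E\|^2}.
\end{equation}

We now assume that $A_5$ and $A_6$ anticommute, as the mass terms of Ref. \cite{B} do. This is equivalent to $E^2=0$, since $\{A_5,A_6\}=2i(E^2-E^{\dagger2})$ and the two terms have opposite central charges. Let $h_1,\dots,h_n$ be the nonzero singular values of $E$. Then $\|[E,E^\dagger]\|^2=2\sum h_a^4$, and the Cauchy--Schwarz inequality gives
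\begin{equation}\label{Higgs}
\frac{M_H^2}{M_W^2}=8\,\tr I_3^2\ \frac{\sum_ah_a^4}{\big(\sum_ah_a^2\big)^2}\ \geq\ \frac{8\,\tr I_3^2}{n}.
\end{equation}
Equality holds when all the $h_a$ are equal. This is the Clifford condition that $A_5^2=A_6^2$ be a multiple of a projector.

The right-hand side can be bounded for any $V$. The operator $E$ raises $I_3$ by $\frac12$, so $E^\dagger E$ commutes with $I_3$. Choose common orthonormal eigenvectors $\psi_a$, with eigenvalues $h_a^2$ and $t_a\in\frac12\mathbb{Z}$. The vectors $E\psi_a/h_a$ are orthonormal and have $I_3=t_a+\frac12$. They are orthogonal to all the $\psi_b$, because these lie in the image of $E^\dagger$ and $E^2=0$. Therefore
\begin{equation}
\tr I_3^2\geq\sum_{a=1}^n\Big[t_a^2+\big(t_a+\tfrac12\big)^2\Big]\geq\frac n4 .
\end{equation}
We obtain the following bound.

{\it For the Lagrangian in Eq. \ref{Lag} with anticommuting mass terms, $M_H\geq\sqrt2M_W$ for every dimension, rank, and fermion representation. Equality holds exactly when the $h_a$ are equal, $|I_3|\leq\frac12$ on $V$, and $I_3=0$ on all massless states.}

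The bound is attained, for example, by the full exterior algebra of $\mathbb{C}^r$. It was found for one lepton doublet by Roepstorff \cite{Roep}. Ratios of quartic to squared quadratic traces, as in Eq. \ref{Higgs}, are also familiar from noncommutative geometry \cite{CL}.

A massless neutrino in a doublet makes the inequality strict. In the 5+1 $d$ model, $\tr I_3^2=\frac12$ and $n=1$, so $M_H=2M_W$, the value of the $SU(2/1)$ model \cite{NF}. The origin of the smaller value in Ref. \cite{B} is seen from
\begin{equation}
[e^{i\vartheta}E+e^{-i\vartheta}E^\dagger,\,E+E^\dagger]=2i\sin\vartheta\,[E,E^\dagger].
\end{equation}
That reference evaluates the commutator at the relative phase $\vartheta=\pi/4$, while $F_{56}$ has $\vartheta=\pi/2$. This accounts for the factor of two in $M_H^2$.

For the minimal series we use Eq. \ref{creation}, which has $E^2=0$ and $n=2^{r-1}-1$ equal singular values. A generator $X={\rm diag}(x_j)$ has $\|X\|^2=2^{r-2}[(\sum x_j)^2+\sum x_j^2]$. It follows that $\tr I_3^2=2^{r-3}$ and $|\beta_0|^2=2^{2-r}/[r(r+1)]$, so
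\begin{equation}
\sin^2\theta_W=\frac1{r^2},\qquad
\frac{M_Z^2}{M_W^2}=\frac{2r}{r+1},\qquad
\frac{M_H^2}{M_W^2}=\frac{2^r}{2^{r-1}-1}.
\end{equation}
At $r=2$ the first two expressions reproduce the values $1/4$ and $4/3$ of Ref. \cite{B}.

Finally, consider the SM fermions at 9+1 $d$, with $p=8$ and $q=7$ \cite{B9}. Eq. \ref{room} leaves no room for a right-handed neutrino. Here $E^2=0$ is automatic: $E^2$ would change $I_3$ by one unit at fixed chirality and electric charge, and there is no such pair of states. The polarization has one entry each for $e$, $u$, and $d$, and $\tr I_3^2=2$. Thus
\begin{equation}\label{SM}
\frac{M_H^2}{M_W^2}=\frac{16\,(h_e^4+3h_u^4+3h_d^4)}{(h_e^2+3h_u^2+3h_d^2)^2}\ \geq\ \frac{16}{7}.
\end{equation}
No choice of entries gives 114 GeV. The Clifford condition gives $M_H=4M_W/\sqrt7\approx121.5$ GeV with no free parameter, 3\% below the measured mass. Todorov's value $5/2$ for this ratio \cite{Todorov} is numerically closer to experiment. In Eq. \ref{SM} it corresponds to the unequal entries $h_u^2=h_d^2=h_e^2/2$. The results are compared on Table \ref{tab:mass}.

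\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
Model & $d$ & Anomaly free & $\sin^2\theta_W$ & $M_H^2/M_W^2$ & $M_H$ [GeV]\\ \hline
Leptons, Ref. \cite{B} & 6 & no & $1/4$ & $2$ & 113.7\\
Leptons, Eq. \ref{Lag} & 6 & no & $1/4$ & $4$ & 160.7\\
$u(r)$ series & $2r+2$ & for $r\geq4$ & $1/r^2$ & $2^r/(2^{r-1}-1)$ & $-$\\
SM fermions & 10 & yes & $3/8$ & $16/7$ & 121.5\\ \hline
Experiment \cite{PDG} & & & $0.231$ & $2.43$ & 125.2\\ \hline
\end{tabular}
\caption{\label{tab:mass}Tree-level values for Clifford mass terms, with $M_W=80.37$ GeV.}
\end{table}

These mass relations are tree-level consequences of Eq. \ref{Lag}, and we have not derived the scale at which they apply. The value $3/8$ is not the low-energy Weinberg angle, although a separate hypercharge kinetic term would change it without affecting $M_H/M_W$. The $h_a$ are entries of the bosonic polarization, and we do not identify them with the measured fermion masses. The number of flavors $f$ is always even, so the three generations remain unexplained.

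The results of Sections 3 to 5 do not depend on any Lagrangian. A single $Z$ boson and the absence of massless charged fermions fix the spinor factor of the fermion representations, the least dimension that can hold them, and the form of their anomalies. The 5+1 dimensional electroweak model is the first non-abelian member of the unique series that attains this dimension.

\begin{thebibliography}{99}
\bibitem{GG} H. Georgi and S. L. Glashow, Phys. Rev. Lett. {\bf 32}, 438 (1974); H. Georgi, H. R. Quinn, and S. Weinberg, Phys. Rev. Lett. {\bf 33}, 451 (1974).
\bibitem{B00} J. Besprosvany, Int. J. Theor. Phys. {\bf 39}, 2797 (2000), hep-th/0203114.
\bibitem{B} J. Besprosvany, hep-th/0206156.
\bibitem{B9} J. Besprosvany, hep-th/0203122.
\bibitem{BR} J. Besprosvany and R. Romero, arXiv:1408.4066; arXiv:1701.01191.
\bibitem{Cliff} G. Trayling and W. E. Baylis, hep-th/0103137; N. Gresnigt, arXiv:2601.07857; N. Furey, arXiv:2607.18450.
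\bibitem{Todorov} I. Todorov, arXiv:2010.15621.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{BIM} C. Bouchiat, J. Iliopoulos, and P. Meyer, Phys. Lett. B {\bf 38}, 519 (1972).
\bibitem{anom} C. Q. Geng and R. E. Marshak, Phys. Rev. D {\bf 39}, 693 (1989); P. Batra, B. A. Dobrescu, and D. Spivak, hep-ph/0510181; D. B. Costa, B. A. Dobrescu, and P. J. Fox, arXiv:1905.13729; B. Gripaios and K. L. N. Nguyen, arXiv:2607.09879.
\bibitem{GS} B. Gato-Rivera and A. N. Schellekens, Nucl. Phys. B {\bf 883}, 529 (2014).
\bibitem{ABS} M. F. Atiyah, R. Bott, and A. Shapiro, Topology {\bf 3}, Suppl. 1, 3 (1964); G. Segal, Publ. Math. IH\'ES {\bf 34}, 129 (1968).
\bibitem{Euler} X.-G. Wen, Chin. Phys. Lett. {\bf 30}, 111101 (2013); A. Debray, S. K. Devalapurkar, C. Krulewski, Y. L. Liu, N. Pacheco-Tallaj, and R. Thorngren, arXiv:2309.16749.
\bibitem{HT} L. Hajdu and R. Tijdeman, J. Reine Angew. Math. {\bf 534}, 119 (2001).
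\bibitem{Witten} E. Witten, Phys. Lett. B {\bf 117}, 324 (1982).
\bibitem{Manton} N. S. Manton, Nucl. Phys. B {\bf 158}, 141 (1979).
\bibitem{Roep} G. Roepstorff, hep-th/9801045.
\bibitem{CL} A. Connes and J. Lott, Nucl. Phys. B (Proc. Suppl.) {\bf 18}, 29 (1991); K. van den Dungen and W. D. van Suijlekom, arXiv:1204.0328.
\bibitem{NF} Y. Ne'eman, Phys. Lett. B {\bf 81}, 190 (1979); D. B. Fairlie, Phys. Lett. B {\bf 82}, 97 (1979); U. Aydemir, D. Minic, and T. Takeuchi, arXiv:1304.6092.
\end{thebibliography}

\end{document}
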